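\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\AD}{\mathtt{AD}}
\newcommand{\DC}{\mathtt{DC}}
\newcommand{\ZF}{\mathtt{ZF}}
\newcommand{\ZFA}{\mathtt{ZFA}}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}
\DeclareMathOperator{\med}{med}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
  We show that, over $\ZF$, Dilworth's theorem for quasi-orders of width at
  most $k$ is equivalent to the existence of choice functions for linearly
  ordered families of non-empty sets of cardinality at most $k$. The proof
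  rests on a canonical decomposition of partial orders of finite width.
\end{abstract}

\title[Choice in Dilworth's theorem]{On the exact amount of choice in
  Dilworth's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

By a \emph{quasi-order} we mean a reflexive transitive relation $\le$ on a
set $X$, and by a \emph{partial order} an antisymmetric one. A \emph{chain}
is a subset in which $x \le y$ or $y \le x$ always holds, and an
\emph{antichain} is a subset in which $x \le y$ holds only when $x = y$. The
\emph{width} is at most $k$ if no antichain has $k + 1$ points.

Dilworth's theorem \cite[Theorem 1.1]{Dilworth} asserts that a quasi-order of
width at most $k$ can be covered by $k$ chains. For finite sets this is a
theorem of $\ZF$. One usually passes to infinite sets by compactness, which
is to say by the Boolean prime ideal theorem. For $3$-colorings of arbitrary
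graphs, the corresponding passage is equivalent to the prime ideal theorem
(see \cite{Lauchli}, and \cite{KTV} for other constraint problems).

Tachtsis \cite{Tachtsis} took up the problem of locating Dilworth's theorem
among the weak choice principles, showing in particular that it is not
provable in $\ZF$, and Banerjee and Gyenis \cite{BG} continued this study.
From another direction, Carroy, Miller, and Vidny\'{a}nszky \cite{CMV}
generalized Kada's Borel version of the theorem, and proved that the
determinacy axiom $\AD_\R$ implies Dilworth's theorem for all quasi-orders on
analytic Hausdorff spaces. Their argument replaces compactness with the
$\mathbb{G}_0$ dichotomy and the Baire property.

We determine exactly what is needed, for quasi-orders on arbitrary sets and
separately for each width:

\begin{theorem} \label{main}
  Suppose that $k \in \Z^+$. Then the following are equivalent:
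  \begin{enumerate}
    \item Every quasi-order of width at most $k$ admits a cover
      $(C_i)_{i < k}$ by chains.
    \item Every partial order of width at most $k$ embeds into a product of
      $k$ linear orders.
    \item Every partial order of width at most $k$ extends to a linear order.
    \item Every family of non-empty sets of cardinality at most $k$ that is
      indexed by a linearly ordered set has a choice function.
  \end{enumerate}
\end{theorem}

The implications from each condition to the next are standard, and the content
of the theorem is that (4) implies (1). Condition (4) is what Dilworth's
theorem says about linearly ordered sums of antichains, so the theorem follows
from its simplest instances. In particular, it follows from the axiom of
choice for finite sets, and hence from the principle that every set can be
linearly ordered, even though the latter does not provide linear extensions of
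arbitrary partial orders (see \cite{Mathias}).

The proof uses no regularity properties and no dichotomy. It depends instead
on a structure theorem that requires no choice at all. Call a partial order
\emph{$k$-full} if it has width at most $k$ and each of its points lies in an
antichain of cardinality $k$. A set is \emph{convex} if it contains every
point lying between two of its points. For non-empty sets $V$ and $W$, write
$V \prec W$ if $x < y$ for all $x \in V$ and $y \in W$.

\begin{theorem} \label{structure}
  Suppose that $k \ge 2$. Then there exists $\Delta \in \N$ such that from
  each $k$-full partial order on a set $X$ one can define, without further
  parameters, a cover $\calR$ of $X$ by non-empty convex sets and a family
  $(\pi_V)_{V \in \calR}$ with the following properties:
  \begin{enumerate}
    \item Each $\pi_V$ is a partition of $V$ into at most $k$ sets of width
      at most $k - 1$.
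    \item Each $V \in \calR$ is $\prec$-incomparable with fewer than $\Delta$
      other elements of $\calR$.
  \end{enumerate}
\end{theorem}

The decomposition is invariant under all automorphisms, and it is discrete
even when the order is dense. This is why finite choices suffice to turn it
into a cover by chains.

The \emph{incomparability graph} of a partial order joins two distinct points
when they form an antichain. A graph is \emph{locally an incomparability
graph} if each of its finite induced subgraphs is the incomparability graph of
some partial order. When only such a graph is given, the linear order
disappears from the choice principle:

\begin{theorem} \label{graphs}
  Suppose that $k \in \Z^+$. Then the following are equivalent:
  \begin{enumerate}
    \item Every graph that is locally an incomparability graph and has no
      clique of cardinality $k + 1$ admits a proper $k$-coloring.
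    \item Every family of non-empty sets of cardinality at most $k$ has a
      choice function.
  \end{enumerate}
\end{theorem}

So for these graphs, every number of colors behaves as two colors do for
arbitrary graphs, where compactness amounts to choice from pairs (see
\cite{Mycielski}).

Theorem \ref{main} also allows us to compare different widths. Here $\ZFA$
denotes $\ZF$ with atoms.

\begin{theorem} \label{hierarchy}
  Dilworth's theorem for width three implies Dilworth's theorem for width
  four. For no other $k \in \Z^+$ does the theorem for width $k$ imply the
  theorem for width $k + 1$ over $\ZFA$.
\end{theorem}

Theorem \ref{structure} is proved in \S1 and Theorem \ref{main} in \S2. In
\S3, we derive Theorems \ref{graphs} and \ref{hierarchy} and return to
quasi-orders on the reals. Our base theory is $\ZF$, with no form of dependent
or countable choice, and the arguments are equally valid in $\ZFA$. We take
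the finite case of Dilworth's theorem for granted.

\section{The canonical decomposition}

Throughout this section, $k \ge 2$, $\le$ is a $k$-full partial order on $X$,
and $\calA$ is the set of antichains of cardinality $k$. We identify $k$ with
$\{0, \ldots, k - 1\}$. For $Y \subseteq X$, let $\down Y$ and $\up Y$ denote
the sets of points that are $\le$ and $\ge$ some point of $Y$, respectively.

A \emph{coloring} of a finite set $F \subseteq X$ is a function
$c \colon F \to k$ whose fibers are chains. It is \emph{extendible} if it
extends to a coloring of every finite superset of $F$ in $X$. Extendibility is
preserved by restricting the domain and by permuting the colors.

\begin{proposition} \label{extension}
  Suppose that $F \subseteq F' \subseteq X$ are finite. Then $F$ has an
  extendible coloring, and every such coloring extends to an extendible
  coloring of $F'$.
\end{proposition}

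\begin{proof}
  Let $c$ be an extendible coloring of $F$. If each of its finitely many
  extensions to $F'$ failed to extend to some finite superset of $F'$, then
  $c$ would not extend to the union of these supersets. This gives the second
  assertion. The first follows, as the empty coloring is extendible by the
  finite case of Dilworth's theorem.
\end{proof}

If $A \in \calA$, then $\down A \cup \up A = X$ and $\down A \cap \up A = A$.
A coloring $c$ whose domain includes $A$ maps $A$ bijectively onto $k$. We
write $A(j)$ for the point of $A$ of color $j$, and set
$A[K] = \{A(j) \mid j \in K\}$ for $K \subseteq k$. This notation always
refers to the coloring named $c$. A point $x$ in the domain of $c$ is
comparable with $A(c(x))$, so the fact that $A$ is an antichain gives
\begin{equation} \label{side} \tag{$*$}
  x \in \down A \implies x \le A(c(x))
  \quad \text{and} \quad
  x \in \up A \implies A(c(x)) \le x.
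\end{equation}

Colorings can therefore be spliced along an element of $\calA$, as in Perles's
proof \cite{Perles} of the finite case of Dilworth's theorem.

\begin{proposition} \label{splice}
  Suppose that $A \in \calA$, $F \supseteq A$ is finite, and $c$ and $d$ are
  extendible colorings of $F$ that agree on $A$. Then the function $e$ that
  agrees with $c$ on $F \cap \down A$ and with $d$ on $F \cap \up A$ is an
  extendible coloring of $F$.
\end{proposition}

\begin{proof}
  If $x \in \down A$, $y \in \up A$, and $e(x) = e(y) = j$, then
  $x \le A(j) \le y$ by \eqref{side}. So $e$ is a coloring. Applying this to
  extensions of $c$ and $d$ shows that $e$ is extendible.
\end{proof}

Write $x \le^* y$ if $x \le y$ and the constant colorings of $\{x, y\}$ are
extendible. This relation comes from \cite{CMV}, and the next fact is
essentially \cite[Propositions 7 and 11]{CMV}. Splicing gives a short proof in
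the $k$-full case.

\begin{proposition} \label{star}
  The relation $\le^*$ is a partial order of width at most $k$, and every
  maximal $\le^*$-chain intersects every element of $\calA$.
\end{proposition}

\begin{proof}
  We first show by induction that if $x_0 \le^* \cdots \le^* x_n$, then the
  constant colorings of $\{x_0, \ldots, x_n\}$ are extendible. The case
  $n = 0$ follows from Proposition \ref{extension}. To pass from $n$ to
  $n + 1$, fix $A \in \calA$ containing $x_n$, and extendible colorings $c$
  and $d$ of $A \cup \{x_0, \ldots, x_{n+1}\}$ that are constant on
  $\{x_0, \ldots, x_n\}$ and $\{x_n, x_{n+1}\}$, respectively. Permute the
  colors of $d$ so that it agrees with $c$ on $A$, and apply Proposition
  \ref{splice}.

  It follows that $\le^*$ is a partial order. An extendible coloring of
  $k + 1$ points repeats a color, so $\le^*$ has width at most $k$.

  If a maximal $\le^*$-chain $C$ is disjoint from some $A \in \calA$, then
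  each $a \in A$ is $\le^*$-incomparable with some $z_a \in C$. Fix an
  extendible coloring of $A \cup \{z_a \mid a \in A\}$ giving all of the
  points $z_a$ the same color. Some $a \in A$ also has this color, and is
  therefore $\le^*$-comparable with $z_a$, a contradiction.
\end{proof}

Given $A, B, C \in \calA$ included in the domain of a coloring $c$, let
$A \wedge B$, $A \vee B$, and $\med(A, B, C)$ be the sets whose points of
color $j$ are the minimum of $A(j)$ and $B(j)$, their maximum, and the median
of $A(j)$, $B(j)$, and $C(j)$, respectively. These are the operations of
Dilworth's lattice of maximum antichains (see \cite{Dilworth:lattice}), and we
recall why their values lie in $\calA$. If the point of color $i$ is below the
point of color $j$ in $A \wedge B$ or $A \vee B$, then the same holds in $A$
or in $B$, so $i = j$. If $M = \med(A, B, C)$ and $M(i) \le M(j)$, then two of
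the three antichains have their point of color $i$ at or below $M(i)$, and two
have their point of color $j$ at or above $M(j)$. One has both properties, so
again $i = j$.

We say that $M \in \calA$ is \emph{between} $A$ and $B$ if
$(A \wedge B)(j) \le M(j) \le (A \vee B)(j)$ for all $j < k$. A median is
between any two of its arguments.

For finite sets $S, T \subseteq X$, write $S \equiv T$ if $d(S) = d(T)$ for
every extendible coloring $d$ of $S \cup T$. By Proposition \ref{extension},
the meaning is unchanged if $S \cup T$ is replaced with a finite superset, so
$\equiv$ is an equivalence relation. Given an extendible coloring $c$ whose
domain includes $A, B \in \calA$, define
\[
  \calB(A, B) = \{K \subseteq k \mid A[K] \equiv B[K]\}.
\]
As every coloring is bijective on $A$ and on $B$, this is a Boolean algebra of
subsets of $k$.

\begin{proposition} \label{between}
  Suppose that $A, B, M \in \calA$ are included in the domain of an extendible
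  coloring $c$, and $M$ is between $A$ and $B$. Then
  $\calB(A, B) \subseteq \calB(A, M)$.
\end{proposition}

\begin{proof}
  Fix $K \in \calB(A, B)$, and set $L = A \wedge B$, $U = A \vee B$, and
  $F = A \cup B \cup M$. For each extendible coloring $d$ of $F$, set
  $K_d = d(A[K]) = d(B[K])$. Then $c(x) \in K \iff d(x) \in K_d$ for all
  $x \in A \cup B$. As $L$ and $U$ are elements of $\calA$ included in
  $A \cup B$, it follows that $d(L[K]) = d(U[K]) = K_d$.

  We must show that $d(M[K]) = K_d$ for every such $d$. By permuting colors,
  we can assume that $d$ agrees with $c$ on $M$. Let $e$ be the result of
  splicing $c$ and $d$ along $M$. As $L \subseteq \down M$ and
  $U \subseteq \up M$, we obtain
  \[
    d(M[K]) = K = c(L[K]) = e(L[K]) = e(U[K]) = d(U[K]) = K_d. \qedhere
  \]
\end{proof}

A \emph{region} is a set of the form
\[
  V_S = \bigcup \{A \in \calA \mid \exists T \subseteq A \ T \equiv S\},
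\]
where $S$ is a non-empty proper subset of an element of $\calA$. For each
region $V$, let $\pi_V$ be the set of connected components of the
$\le^*$-comparability graph on $V$.

\begin{proposition} \label{regions}
  Every region is convex, and every element of $\calA$ is included in a
  maximal region.
\end{proposition}

\begin{proof}
  Fix a region $V_S$. Suppose that $B \in \calA$ and that each of
  $A_0, \ldots, A_n \in \calA$ has a subset equivalent to $S$. Fix an
  extendible coloring $c$ of $S \cup B \cup \bigcup_{i \le n} A_i$ and set
  $K = c(S)$, so that $A_i[K] \equiv S$ for all $i \le n$. Set
  $L = A_0 \wedge \cdots \wedge A_n$, $U = A_0 \vee \cdots \vee A_n$, and
  $M = \med(L, B, U)$. Repeated use of Proposition \ref{between} shows that
  $L[K]$, $U[K]$, and $M[K]$ are equivalent to $S$, so $M \subseteq V_S$.
  Moreover, every point of $B$ lying weakly between two points of
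  $\bigcup_{i \le n} A_i$ is in $\up L \cap \down U$, and hence in $M$ by
  \eqref{side}.

  As every point of $X$ lies in some $B \in \calA$, this shows that $V_S$ is
  convex. If $B \subseteq V_S$, then we can take the sets $A_i$ to cover $B$,
  in which case $B = M$, so $B$ has a subset equivalent to $S$. As $V_S$
  depends only on the equivalence class of $S$, each $B \in \calA$ is included
  in at most $2^k$ regions. It is included in at least one, since $k \ge 2$,
  and therefore in a maximal one.
\end{proof}

\begin{proposition} \label{parts}
  Suppose that $V$ is a region. Then $\pi_V$ has at most $k$ elements, each of
  which has width at most $k - 1$ with respect to $\le$.
\end{proposition}

\begin{proof}
  The first assertion holds because $\le^*$ has width at most $k$. For the
  second, write $V = V_S$, and let $W \subseteq V$ be the union of the sets
  $T \equiv S$ that are included in elements of $\calA$. Suppose that $c$ is
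  an extendible coloring of a finite set $F \subseteq V$. For each $x \in F$,
  fix $A_x \in \calA$ containing $x$ and $T_x \subseteq A_x$ equivalent to
  $S$, with $x \in T_x$ if $x \in W$. Extend $c$ to an extendible coloring of
  $S \cup \bigcup_{x \in F} A_x$. Then, for all $x \in F$,
  \[
    x \in W \iff x \in T_x \iff c(x) \in c(S).
  \]
  As $c(S)$ is a non-empty proper subset of $k$, neither $W$ nor
  $V \setminus W$ includes an element of $\calA$. The same equivalence shows
  that no point of $W$ is $\le^*$-comparable with a point of $V \setminus W$,
  so every element of $\pi_V$ is included in one of these two sets.
\end{proof}

Let $\calR$ denote the set of maximal regions. The following is the main step.

\begin{proposition} \label{width}
  There exists $N \in \N$, depending only on $k$, such that among any $N$
  distinct elements of $\calR$, two are $\prec$-comparable.
\end{proposition}

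\begin{proof}
  Suppose that $V_i = V_{S_i}$, for $i < N$, are distinct elements of $\calR$.
  Fix $A_i \in \calA$ including $S_i$, and an extendible coloring $c$ of
  $\bigcup_{i < N} A_i$. Label each pair $i < i'$ with the set $c(S_i)$, the
  algebra $\calB(A_i, A_{i'})$, and the list recording, for each $j < k$,
  whether $A_i(j)$ is less than, equal to, or greater than $A_{i'}(j)$. The
  number of possible labels depends only on $k$. So if $N$ is large enough,
  the finite Ramsey theorem yields a homogeneous set of $5k + 2$ indices.
  Discard the last of them and renumber the others as $0, \ldots, 5k$. There
  are then a set $J$ and an algebra $\calB$ such that $S_i = A_i[J]$ and
  $\calB(A_i, A_{i'}) = \calB$ for all distinct $i, i' \le 5k$, and each
  sequence $(A_i(j))_{i \le 5k}$ is constant or strictly monotone.

  As $V_0 \neq V_1$, the sets $S_0$ and $S_1$ are inequivalent, so
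  $J \notin \calB$. Fix an atom $K$ of $\calB$ for which
  $\emptyset \neq J \cap K \neq K$.

  \begin{lemma} \label{monotone}
    The sequences $(A_i(j))_{i \le 5k}$, for $j \in K$, are either all
    strictly increasing or all strictly decreasing.
  \end{lemma}

  \begin{proof}
    By \eqref{side}, if $a \in A_0$ and $b \in A_1$ receive the same color
    under any coloring of $A_0 \cup A_1$, then
    \[
      a \in \down A_1 \setminus A_1 \iff a < b \iff
        b \in \up A_0 \setminus A_0.
    \]
    The outer conditions do not depend on the coloring, so the set
    $\{j < k \mid A_0(j) < A_1(j)\}$ is in $\calB$. Symmetrically, so is
    $\{j < k \mid A_0(j) > A_1(j)\}$. If $A_0(j) = A_1(j)$, then
    $\{j\} \in \calB$. As $K$ is an atom with at least two elements, it is
    included in one of the first two sets.
  \end{proof}

  By reversing the numbering if necessary, we can assume that these sequences
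  are strictly increasing. The next lemma is an expansion argument of the kind
  used for on-line chain partitions in \cite{BK}.

  \begin{lemma} \label{complete}
    If $i + k - 1 \le i' \le 5k$, then $A_i[K] \prec A_{i'}[K]$.
  \end{lemma}

  \begin{proof}
    Suppose that $l < 5k$ and $I$ is a non-empty proper subset of $K$, and let
    $I'$ be the set of $j \in K$ for which $A_{l+1}(j) \in \up A_l[I]$. Then
    $I \subseteq I'$. If $d$ is an extendible coloring of $A_l \cup A_{l+1}$,
    $a \in A_l[I]$, and $b \in A_{l+1}$ has the same $d$-color as $a$, then
    $b \in A_{l+1}[K]$ because $K \in \calB$, and $a \le b$ by \eqref{side}.
    So $d(A_l[I]) \subseteq d(A_{l+1}[I'])$. If $I' = I$, this would give
    $I \in \calB$, contradicting the fact that $K$ is an atom. Hence
    $|I'| > |I|$.

    Starting from a singleton, we therefore reach all of $K$ within $k - 1$
    steps. The resulting inequalities are strict because the sequences are
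    strictly increasing.
  \end{proof}

  \begin{lemma} \label{confined}
    Suppose that $k \le i \le 4k$, $B \in \calA$ has a subset equivalent to
    $S_i$, and $c$ has been extended to an extendible coloring whose domain
    includes $B$. Then $A_{i-k}(j) < B(j) < A_{i+k}(j)$ for all $j \in K$.
  \end{lemma}

  \begin{proof}
    We prove the second inequality, the first being symmetric. If it fails
    for some $j \in K$, then Lemma \ref{complete} gives
    $A_{i+1}[K] \subseteq \down B$, so \eqref{side} gives
    $A_i(j') < A_{i+1}(j') \le B(j')$ for all $j' \in K$. Hence
    $M = \med(A_i, A_{i+1}, B)$ satisfies $M[K] = A_{i+1}[K]$, and in
    particular $K \in \calB(A_i, M)$.

    The subset of $B$ equivalent to $S_i$ must be $B[J]$, so
    $J \in \calB(A_i, B)$, and Proposition \ref{between} gives
    $J \in \calB(A_i, M)$. Therefore
    $A_i[J \cap K] \equiv M[J \cap K] = A_{i+1}[J \cap K]$. But then
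    $J \cap K \in \calB$, contradicting the fact that $K$ is an atom.
  \end{proof}

  Suppose first that $K$ is a proper subset of $k$, so that $V = V_{A_0[K]}$
  is a region. For $i$ and $B$ as in Lemma \ref{confined}, the antichain
  $M = \med(A_{i-k}, B, A_{i+k})$ satisfies $M[K] = B[K]$, and Proposition
  \ref{between} gives $M[K] \equiv A_{i-k}[K] \equiv A_0[K]$. So
  $B \subseteq V$. It follows that $V_k$ and $V_{4k}$ are both included in
  $V$, which is impossible because they are distinct maximal regions.

  So $K = k$. Lemma \ref{confined} now gives $V_k \subseteq \down A_{2k}$ and
  $V_{4k} \subseteq \up A_{3k}$, while Lemma \ref{complete} gives
  $A_{2k} \prec A_{3k}$. Hence $V_k \prec V_{4k}$.
\end{proof}

\begin{proposition} \label{degree}
  Suppose that $N$ is as in Proposition \ref{width}. Then each $V \in \calR$
  is $\prec$-incomparable with fewer than $4N$ other elements of $\calR$.
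\end{proposition}

\begin{proof}
  Suppose that $V_0 \prec \cdots \prec V_4$ are elements of
  $\calR \setminus \{V\}$ that are $\prec$-incomparable with $V$. As
  $V \not\prec V_4$, some $x \in V$ is not in $\down V_3$. As $V_3$ includes
  an element of $\calA$, it follows that $x \in \up V_3$, so $x$ is above
  every point of $V_2$. Symmetrically, some point of $V$ is below every point
  of $V_2$. The convexity of $V$ then gives $V_2 \subseteq V$, contradicting
  the maximality of $V_2$.

  So the elements in question include no $\prec$-chain of length five.
  Sorting them by height partitions them into four $\prec$-antichains, each of
  which has fewer than $N$ elements.
\end{proof}

Propositions \ref{regions}, \ref{parts}, and \ref{degree} together give
Theorem \ref{structure}, with $\Delta = 4N$.

\section{Covers under finite choice}

If condition (4) of Theorem \ref{main} holds, and $(F_i)_{i \in I}$ is a
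family of sets of cardinality at most $k$ indexed by a linearly ordered set,
then $k$ applications of the condition provide linear orders of all of the
sets $F_i$ simultaneously.

\begin{proposition} \label{reduction}
  Suppose that $k \ge 2$, condition (4) of Theorem \ref{main} holds, and $\le$
  is a partial order on $X$ of width at most $k$. Then $X$ is covered by a
  finite sequence of sets of width at most $k - 1$.
\end{proposition}

\begin{proof}
  The points lying in no antichain of cardinality $k$ form a set of width at
  most $k - 1$, so we can assume that $\le$ is $k$-full. Let $\Delta$,
  $\calR$, and $(\pi_V)_{V \in \calR}$ be given by Theorem \ref{structure}.

  By a \emph{component}, we mean a connected component of the incomparability
  graph of $\prec$ on $\calR$. If $U \prec V$ and $U'$ is $\prec$-incomparable
  with $U$, then $V \not\prec U'$. It follows that of any two distinct
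  components, one lies entirely below the other, so the set of components is
  linearly ordered.

  Let $\chi_V \colon \calR \to \{0, 1\}$ be the characteristic function of
  $\{U \in \calR \mid U \prec V\}$. For $V$ and $W$ in the same component,
  define
  \[
    h(V, W) = \sum_{U \in \calR} (\chi_W(U) - \chi_V(U)).
  \]
  If $V$ and $W$ are $\prec$-incomparable, then the positive terms come from
  sets $U$ that are $\prec$-incomparable with $V$, and the negative terms from
  sets that are $\prec$-incomparable with $W$, so $|h(V, W)| < \Delta$. By
  following a path, we see that the sum always has only finitely many non-zero
  terms. Clearly $h(U, V) + h(V, W) = h(U, W)$, and $h(V, W) > 0$ if
  $V \prec W$. The condition $h(V, W) = 0$ therefore partitions each component
  into $\prec$-antichains, which we call \emph{levels}. Each level has at most
  $\Delta$ elements. The set of levels is linearly ordered, first by component
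  and then by the sign of $h$.

  \begin{lemma} \label{residues}
    For each $m \in \N$, there is a function $f \colon \calR \to \Z / 2^m \Z$
    such that $f(W) - f(V) = h(V, W) \bmod 2^m$ whenever $V$ and $W$ are in
    the same component.
  \end{lemma}

  \begin{proof}
    The case $m = 0$ is trivial. On a single component, such a function is
    determined by its value at one element, and this value is arbitrary. So on
    each component, a given solution modulo $2^m$ lifts to exactly two
    solutions modulo $2^{m+1}$. Condition (4) selects one of the two for each
    component.
  \end{proof}

  \begin{lemma} \label{levels}
    There is a function assigning a linear order to each level.
  \end{lemma}

  \begin{proof}
    For each level $\Lambda$, define $\phi_\Lambda$ on $X$ by
    \[
      \phi_\Lambda(x) = (\{V \in \Lambda \mid x \in \up V\},
        \{V \in \Lambda \mid x \notin \down V\}),
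    \]
    and order the finite set $P_\Lambda = \phi_\Lambda(X)$ by coordinatewise
    inclusion. As $\phi_\Lambda$ is order preserving, $P_\Lambda$ has width at
    most $k$. So for each $t \in \N$, the set $P_{\Lambda, t}$ of elements of
    height $t$ has cardinality at most $k$. The pairs $(\Lambda, t)$ are
    linearly ordered, so condition (4) provides linear orders of the sets
    $P_{\Lambda, t}$. These induce linear orders of the sets $P_\Lambda$, and
    then lexicographic orders of their power sets.

    Each $V \in \Lambda$ is convex, so $V = \up V \cap \down V$, and hence
    $V = \phi_\Lambda^{-1}(\phi_\Lambda(V))$. The map
    $V \mapsto \phi_\Lambda(V)$ therefore injects $\Lambda$ into the power set
    of $P_\Lambda$, and we pull back the order.
  \end{proof}

  Fix the least $m$ for which $2^m \ge \Delta$, let $f$ be as in Lemma
  \ref{residues}, and let $p(V) < \Delta$ be the position of $V$ in the order
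  of its level. If $V$ and $W$ are distinct and $\prec$-incomparable and
  $f(V) = f(W)$, then $h(V, W) = 0$, so $p(V) \neq p(W)$. Thus every fiber of
  $(f, p)$ is a $\prec$-chain.

  The orders of the levels combine to a linear order of $\calR$, so condition
  (4) provides enumerations $(V^j)_{j < k}$ of the partitions $\pi_V$, padded
  with empty sets if necessary. The finitely many sets
  \[
    \bigcup \{V^j \mid V \in \calR, \ f(V) = r, \text{ and } p(V) = s\},
  \]
  for $j < k$, $r \in \Z / 2^m \Z$, and $s < \Delta$, cover $X$. An antichain
  in one of them is included in a single $V^j$, and so has fewer than $k$
  points.
\end{proof}

The passage from finitely many chains to exactly $k$ is the greedy argument of
\cite{CMV}.

\begin{proposition} \label{cover}
  Suppose that $k \in \Z^+$, condition (4) of Theorem \ref{main} holds, and
  $\le$ is a quasi-order on $X$ of width at most $k$. Then there is a cover
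  $(C_i)_{i < k}$ of $X$ by chains.
\end{proposition}

\begin{proof}
  By passing to the quotient, we can assume that $\le$ is a partial order.
  Condition (4) for $k$ implies the same condition for smaller integers, so
  repeated use of Proposition \ref{reduction} shows that every partial order
  of width at most $k$ is covered by a finite sequence of chains.

  We now proceed by induction on $k$, the case $k = 1$ being trivial. Let $Y$
  be the union of the antichains of cardinality $k$. The restriction of $\le$
  to $Y$ is $k$-full, and the associated partial order $\le^*$ has width at
  most $k$ by Proposition \ref{star}. So there is a cover $(Z_j)_{j < n}$ of
  $Y$ by finitely many $\le^*$-chains. Set $D_0 = \emptyset$, and obtain
  $D_{j+1}$ from $D_j$ by adding those points of $Z_j$ that are
  $\le^*$-comparable with every point of $D_j$. Then $D_n$ is a maximal
  $\le^*$-chain, so Proposition \ref{star} ensures that $X \setminus D_n$ has
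  width at most $k - 1$. As $D_n$ is also a $\le$-chain, the induction
  hypothesis completes the proof.
\end{proof}

It remains to check the standard implications in Theorem \ref{main}. If
$(C_i)_{i < k}$ is a cover of a partial order by chains, then the map
$x \mapsto (C_i \cap \down \{x\})_{i < k}$ embeds it into the product of the
sets of initial segments of the chains $C_i$, each of which is linearly
ordered by inclusion. So (1) implies (2). Ordering the product
lexicographically shows that (2) implies (3). Finally, given a family
$(F_i)_{i \in I}$ as in (4), order its disjoint union by
$(i, a) < (i', a') \iff i < i'$. This partial order has width at most $k$, and
a linear extension singles out a least element of each $F_i$. So (3) implies
(4), and Theorem \ref{main} is proved.

\begin{remark} \label{explicit}
  The cover in Proposition \ref{cover} is defined explicitly from the
  quasi-order and the choice functions supplied by condition (4). These are
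  used to select lifts in Lemma \ref{residues}, elements of the sets
  $P_{\Lambda, t}$, and elements of the partitions $\pi_V$. Each such object,
  together with its index, is determined by a region and either an integer or
  a point, and each region is determined by a finite sequence of points. So
  the disjoint union of each family to which (4) is applied is the image of a
  subset of $\N \times X^{<\N}$.
\end{remark}

\section{Generalizations and consequences}

A \emph{module} of a graph is a set $M$ of vertices such that every vertex
outside of $M$ is adjacent to all or none of the points of $M$. The least
module containing a given pair, which we say is \emph{generated} by the pair,
consists of the vertices obtainable in finitely many steps by adding a vertex
adjacent to exactly one of two vertices already obtained. The union of two
intersecting modules is a module.

We use the following form of Gallai's theorem on implication classes (see
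\cite{Gallai} or \cite[Chapter 5]{Golumbic}). Suppose that $G$ is a finite
graph, and that two pairs of distinct non-adjacent vertices generate the same
module. Then any two partial orders with incomparability graph $G$ that agree
on the first pair also agree on the second.

\begin{proposition} \label{modules}
  Suppose that $G$ is a connected graph on a set $C$ with at least two points,
  $G$ is locally an incomparability graph, and its cliques are of bounded
  finite cardinality. Then one can define from $G$ a partition of $C$ into
  modules of smaller clique number, and a non-empty set of at most two partial
  orders on this partition whose incomparability graph is the quotient of $G$.
\end{proposition}

\begin{proof}
  As $G$ is connected, each non-empty module $M \neq C$ has a vertex adjacent
  to all of its points, and so has smaller clique number than $G$. If the
  complement of $G$ is disconnected, then its components are modules and the
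  quotient is complete, so the trivial order is as desired. We can therefore
  assume that the complement is connected.

  Suppose that $M$ and $M'$ are proper modules, $z \in M \cap M'$, and
  $M \cup M' = C$. For all $x \in M \setminus M'$ and $y \in M' \setminus M$,
  we have $x \mathrel{G} z \iff x \mathrel{G} y \iff z \mathrel{G} y$. So all
  or none of the edges between $M \setminus M'$ and $M'$ are present,
  contradicting the connectedness of $G$ or its complement. It follows that
  the proper modules containing a given point $x$ form a directed family.
  Their union $M_x$ is a module of smaller clique number than $G$, and is
  therefore the largest proper module containing $x$. The sets $M_x$ partition
  $C$.

  Call a pair \emph{crossing} if its points are non-adjacent and lie in
  different pieces of this partition. Every crossing pair generates $C$, so
  any two crossing pairs generate the same module in some finite induced
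  subgraph. Fix a crossing pair $(x_0, y_0)$. For each crossing pair $(x, y)$,
  write $x \lhd y$ if there is a finite set $F$ containing all four points
  such that $x < y$ in every partial order on $F$ with incomparability graph
  $G \upharpoonright F$ in which $x_0 < y_0$. By Gallai's theorem, exactly one
  of $x \lhd y$ and $y \lhd x$ holds, and a different choice of $(x_0, y_0)$
  gives $\lhd$ or its reverse. Moreover, on each finite set $F$, the relation
  $\lhd$ is contained in a partial order with incomparability graph
  $G \upharpoonright F$.

  Given a piece $M$, let $M^+$ consist of $M$ and all $y$ such that
  $x \lhd y \lhd x'$ for some $x, x' \in M$. Suppose that $z \notin M^+$. If
  $z$ is adjacent to the points of $M$, then transitivity in the finite
  partial orders shows that it is adjacent to every such $y$. Otherwise, all
  of $M$ lies on one side of $z$, so $z$ is adjacent to no such $y$. Thus
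  $M^+$ is a module. It omits the vertices adjacent to all points of $M$, so
  $M^+ = M$. It follows that whether $x \lhd y$ depends only on $M_x$ and
  $M_y$, and that $\lhd$ induces a strict partial order on the partition. This
  order and its reverse are as desired.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graphs}]
  To see that (1) implies (2), color the disjoint union of the complete graphs
  on the given sets, and select the point of least color from each.

  We prove the converse by induction on $k$, the case $k = 1$ being trivial.
  We can discard isolated vertices. Apply Proposition \ref{modules} to each
  connected component $C$, and use (2) to select one of the resulting orders
  for each $C$. Let $\omega(M) < k$ denote the clique number of a piece $M$.
  For each positive $j < k$, the disjoint union of the graphs induced on the
  pieces with $\omega(M) = j$ is locally an incomparability graph. So the
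  induction hypothesis yields a function $d$ whose restriction to each piece
  $M$ is a proper $\omega(M)$-coloring.

  Let $P_C$ be the set of pairs $(M, t)$, where $M$ is a piece of $C$ and
  $t < \omega(M)$, ordered by $(M, t) < (M', t') \iff M < M'$. The pieces
  occurring in an antichain of $P_C$ are completely joined to one another, so
  their clique numbers sum to at most $k$. Hence $P_C$ has width at most $k$.
  The sets from which the proof of Proposition \ref{cover} makes choices, for
  the various orders $P_C$, are all included in a fixed finite iterate of the
  power set of $\N \cup \bigcup_C P_C$. Fix a choice function for the
  non-empty subsets of this iterate of cardinality at most $k$. By Remark
  \ref{explicit}, it determines covers of all of the orders $P_C$ by $k$
  chains simultaneously. Color each vertex $x$ with the least index of a chain
  containing $(M_x, d(x))$. Adjacent vertices give distinct incomparable
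  pairs, so this coloring is proper.
\end{proof}

By Theorem \ref{main}, comparing widths amounts to comparing finite choice
principles, for which the methods are classical (see \cite{Truss} and
\cite[Chapters 4 and 7]{Jech}).

\begin{proof}[Proof of Theorem \ref{hierarchy}]
  To choose from a linearly ordered family of four-element sets, select one of
  the three partitions of each set into two pairs, then one of the two pairs,
  and then one of its two points. So condition (4) of Theorem \ref{main} for
  three implies the same condition for four.

  Suppose now that $n = k + 1 \neq 4$. Let $\Gamma$ be the symmetric group on
  $n$ if $n = 2$, and the alternating group on $n$ otherwise. Then $\Gamma$ is
  transitive, simple, and of order greater than $k!$, so all of its actions on
  at most $k$ points are trivial. Consider the permutation model with atoms
  $\N \times n$, group $\bigoplus_{l \in \N} \Gamma$, and finite supports. The
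  sequence $(\{l\} \times n)_{l \in \N}$ is in the model and has no choice
  function there, so condition (4) fails for $k + 1$.

  Suppose that $(F_i)_{i \in I}$ is a family of non-empty sets of cardinality
  at most $k$ that lies in the model, along with a linear order of $I$. For
  some $m$, the group $H = \bigoplus_{l \ge m} \Gamma$ fixes both the family
  and the order. The elements of $H$ have finite order, so they fix $I$
  pointwise. Thus $H$ acts on each $F_i$, and it does so trivially because
  each summand does. Every choice function for the family is therefore fixed
  by $H$, and so belongs to the model. Hence condition (4) holds for $k$.
\end{proof}

Finally, we return to the setting of \cite{CMV}. Call a quasi-order
\emph{layered} if its quotient partial order is a linearly ordered sum of
antichains.

\begin{proposition} \label{reals}
  Suppose that $k \in \Z^+$ and every layered quasi-order on $\R$ of width at
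  most $k$ is covered by $k$ chains. Then so is every quasi-order of width at
  most $k$ on a surjective image of $\R$.
\end{proposition}

\begin{proof}
  By Remark \ref{explicit}, it is enough to verify condition (4) for families
  $(F_i)_{i \in I}$ whose disjoint union is a surjective image of $\R$. Pull
  the linearly ordered sum of the antichains $F_i$ back to a layered
  quasi-order on $\R$, and fix a cover $(C_j)_{j < k}$ by chains. The image of
  each $C_j$ contains at most one point of each $F_i$, and we select the point
  given by the least $j$ for which there is one.
\end{proof}

\begin{remark}
  We do not know whether $\AD$ can replace $\AD_\R$ in \cite[Theorem 3]{CMV},
  but Proposition \ref{reals} reduces the question to layered quasi-orders.

  If $\AD$ holds and $V = L(\R)$, then condition (4) holds outright. In this
  case $\DC$ holds, every set of reals has the Baire property, and
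  $2^\N / \mathbb{E}_0$ injects into every set that cannot be linearly ordered
  (see \cite{CK}). A failure of (4) would therefore yield an
  $\mathbb{E}_0$-invariant countable-to-one map $\phi$ from $2^\N$ to a linear
  order. The set $\{(x, y) \mid \phi(x) < \phi(y)\}$ is meager or comeager,
  and so is meager by symmetry. Then $\{(x, y) \mid \phi(x) = \phi(y)\}$ is a
  comeager set with countable sections, contradicting the Kuratowski--Ulam
  theorem. So Dilworth's theorem holds there for all quasi-orders, a
  conclusion that can also be reached by combining \cite{CK} with \cite{CMV}.
  Choice from pairs fails under these hypotheses, so the conditions of Theorem
  \ref{main} then hold for all $k$, while those of Theorem \ref{graphs} fail
  for all $k \ge 2$.
\end{remark}

\end{document}
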